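\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\kk}{kk}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mass}{\mathbb{M}}
\newcommand{\covN}{\operatorname{cov}(\mathcal{N})}
\newcommand{\bM}{\beta\widetilde{M}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title[Weakly almost square Lipschitz-free spaces]{A characterization of weakly almost square Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
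\subjclass{Primary 46B04; Secondary 46B20, 49Q22, 03E17}
\keywords{Lipschitz-free space, weakly almost square, geodesic space, optimal transport.}

\begin{document}

\begin{abstract}
We prove that the Lipschitz-free space over a complete metric space $M$ is weakly almost square if and only if optimal transport between compactly supported probability measures on $M$ can be carried out along geodesics. In that case every element lies in a $1$-complemented isometric copy of $L_1[0,1]$. For separable $M$ the condition means that $M$ is geodesic, as Kaasik and Veeorg suggested. For nonseparable $M$ being geodesic is not sufficient, and the least density character of a counterexample is exactly $\covN$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,d)$ is a complete metric space with at least two points, one of which is the base point $0$. The real Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip_0(M)$, normed by the Lipschitz constant. The evaluation functionals $\delta_x$, $x\in M$, generate a closed subspace $\F(M)$ of $\Lip_0(M)^*$. This is the \emph{Lipschitz-free space over $M$}, and its dual is $\Lip_0(M)$ (see \cite{Weaver}). Assuming completeness loses nothing, since a metric space and its completion have the same Lipschitz-free space.

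We are concerned with two properties from \cite{ALL}. A Banach space $X$ is
\begin{enumerate}
\item \emph{locally almost square} (LASQ) if each $x\in S_X$ admits a sequence $(y_k)$ in $B_X$ with $\|y_k\|\to1$ and $\|x\pm y_k\|\to1$;
\item \emph{weakly almost square} (WASQ) if this sequence can always be taken weakly null.
\end{enumerate}
Haller, Kaasik, and Ostrak \cite{HKO} proved that $\F(M)$ is LASQ precisely when $M$ is a length space. The same condition describes the Daugavet property and the usual diameter $2$ properties of $\F(M)$ (see \cite{AM,GPR}), as well as the attaining diameter $2$ properties \cite{Kaasik}. WASQ behaves differently. Kaasik and Veeorg \cite[Theorem~2.3]{KV} found a length space, not geodesic, whose Lipschitz-free space fails WASQ. They also showed that over a geodesic space the required sequence exists for every finitely supported element \cite[Proposition~3.2]{KV}, and they asked whether $\F(M)$ is WASQ if and only if $M$ is geodesic \cite[Problem~1]{KV}. To our knowledge, neither implication has been settled so far. We solve this problem and characterize WASQ for all Lipschitz-free spaces.

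In Section 2, we study a single element $\mu\in S_{\F(M)}$. We compute exactly how far from $\mu$ a sequence can stay if it converges weakly to $\mu$ and its norms tend to $1$. The answer is expressed through the isometric copies of $L_1[0,1]$ in $\F(M)$ (Theorem~\ref{thm:point}).

In Section 3, we prove the main result, Theorem~\ref{thm:main}. The space $\F(M)$ is WASQ if and only if $M$ is \emph{measurably geodesic}, which means that any two compactly supported probability measures on $M$ can be optimally transported to each other along geodesics. Moreover, there is a dichotomy. Either every element of $\F(M)$ lies in a $1$-complemented isometric copy of $L_1[0,1]$, or there is a point of the unit sphere at which weak and norm convergence of sequences in the unit ball agree.

In Section 4, we compare measurably geodesic spaces with geodesic ones. The answer to the problem of Kaasik and Veeorg is positive for separable $M$, and more generally whenever the density character of $M$ is less than $\covN$, the least number of Lebesgue null sets that cover $[0,1]$. In general the answer is negative. A counterexample is obtained by adding the missing geodesic to their own example. We also construct a counterexample of density character $\covN$, so the bound is optimal.

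Our proofs rely on three earlier theorems, each stated where it is used: the tightness of weakly compact sets due to Aliaga, No\^us, Petitjean, and Proch\'azka \cite{ANPP}, the compact decomposition theorem of Aliaga, Perneck\'a, and Smith \cite{APS}, and the decomposition of acyclic currents due to Paolini and Stepanov \cite{PS}. The Rademacher functions supply the weakly null sequences, as they do in \cite{KV}.

\subsection*{Notations}
The closed unit ball and the unit sphere of a real Banach space $X$ are written $B_X$ and $S_X$. For $A\subseteq M$, the closed span of $\{\delta_x\colon x\in A\}$ is written $\F(A)$. The \emph{molecules} are the elements $m_{xy}=(\delta_x-\delta_y)/d(x,y)$ with $x\ne y$. If $g$ is any Lipschitz function on $M$ and $\mu\in\Lip_0(M)^*$, then $g(\mu)$ stands for the value of $\mu$ at $g-g(0)$.

For $\mu,\nu\in\F(M)$, we say that $\nu$ is a \emph{part} of $\mu$, and write $\nu\preceq\mu$, if $\|\nu\|+\|\mu-\nu\|=\|\mu\|$. This relation is transitive by the triangle inequality.

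Measures are finite, positive, and Radon unless stated otherwise, and $f_\#$ denotes the push-forward by $f$. A compactly supported probability measure $\alpha$ on $M$ is identified with $\int\delta_x\dd\alpha(x)\in\F(M)$. By the Kantorovich--Rubinstein theorem, $\|\alpha-\beta\|$ is the minimum of $\int d(x,y)\dd\sigma(x,y)$ over all couplings $\sigma$ of $\alpha$ and $\beta$.

A \emph{geodesic} is a map $\gamma\colon[0,1]\to M$ with $d(\gamma(s),\gamma(t))=|s-t|L(\gamma)$ for all $s,t$, where $L(\gamma)=d(\gamma(0),\gamma(1))$. The space $M$ is \emph{geodesic} if any two of its points are the endpoints of a geodesic. The set $\Geo(M)$ of all geodesics is complete in the supremum metric, and we put $e_t(\gamma)=\gamma(t)$. An \emph{optimal geodesic plan} from $\alpha$ to $\beta$ is a Radon probability measure $\eta$ on $\Geo(M)$ such that
\[
(e_0)_\#\eta=\alpha,\qquad (e_1)_\#\eta=\beta,\qquad \int L\dd\eta=\|\alpha-\beta\|.
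\]
We call $M$ \emph{measurably geodesic} if such a plan exists for all compactly supported probability measures $\alpha,\beta$ on $M$. Taking Dirac measures shows that a measurably geodesic space is geodesic.

\section{Weakly convergent sequences and copies of \texorpdfstring{$L_1$}{L1}}

For $\mu\in S_{\F(M)}$, put
\[
\kk(\mu)=\sup\Big\{\limsup_k\|\mu_k-\mu\|\colon \mu_k\to\mu\text{ weakly},\ \|\mu_k\|\to1\Big\}.
\]
We call $\mu$ a \emph{Kadec--Klee point} if $\kk(\mu)=0$. The aim of this section is to compute $\kk(\mu)$.

We use De Leeuw representations (see \cite[Section~1.2]{APS}). Let $\widetilde M=\{(x,y)\in M\times M\colon x\ne y\}$, and let $\bM$ be its Stone--\v Cech compactification. For a Lipschitz function $g$, let $\Phi g\in C(\bM)$ be the extension of $(x,y)\mapsto g(m_{xy})$. A measure $\pi$ on $\bM$ defines a functional $\Phi^*\pi\in\Lip_0(M)^*$ by $g(\Phi^*\pi)=\int\Phi g\dd\pi$. If $\Phi^*\pi=\mu\in\F(M)$, then $\pi$ is a \emph{representation} of $\mu$. In this case $\|\pi\|\ge\|\mu\|$, and $\pi$ is \emph{optimal} if equality holds. We need two standard facts.
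\begin{enumerate}[label=(R\arabic*)]
\item If $0\in A\subseteq M$, then each $\mu\in\F(A)$ has an optimal representation concentrated on the closure of $\widetilde A$ in $\bM$.
\item If $\pi$ is an optimal representation of $\mu$, the set $B$ is Borel, and $\nu=\Phi^*(\pi|_B)$ belongs to $\F(M)$, then $\nu\preceq\mu$ and $\pi|_B$ is an optimal representation of $\nu$.
\end{enumerate}
For (R1), approximate $\mu/\|\mu\|$ by convex combinations of molecules of $A$, and take a weak$^*$ cluster point of the corresponding probability measures on $\widetilde A$. Fact (R2) follows from the triangle inequality.

For a nonempty compact set $K\subseteq M$, let $\rho_K\colon\bM\to[0,\infty]$ be the continuous extension of
\[
\rho_K(x,y)=d(x,y)+\min\{d(x,K),d(y,K)\},
\]
and let $\Delta(K)=\{\rho_K=0\}$. If $\zeta\in\Delta(K)$, then by compactness of $K$ the extension $\bM\to\beta M$ of the first coordinate sends $\zeta$ to a point $p(\zeta)\in K$. Thus $x_i\to p(\zeta)$ and $y_i\to p(\zeta)$ whenever a net $(x_i,y_i)$ converges to $\zeta$. This defines a continuous map $p\colon\bigcup_K\Delta(K)\to M$, and $p^{-1}(K)=\Delta(K)$. We call a measure on $\bM$ \emph{local} if it is concentrated on $\bigcup_n\Delta(K_n)$ for some sequence of compact sets $K_n$.

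Approximation by finitely supported elements shows that, for each $\mu\in\F(M)$,
\begin{equation}\label{eq:omega}
\omega_\mu(t):=\sup\{|h(\mu)|\colon \Lip(h)\le1,\ |h|\le t\}\longrightarrow0\qquad\text{as }t\to0.
\end{equation}

\begin{lem}\label{lem:cut}
Let $K\subseteq M$ be nonempty and compact, let $a,c>0$, and let $g\colon M\to\R$ satisfy $\Lip(g)\le c$ and $|g|\le a$ on $K$. Then there is a function $h$ that agrees with $g$ on a neighbourhood of $K$ and satisfies
\[
\Lip(h)\le c,\qquad |h|\le2a,\qquad |\Phi h|\le\min\{c,6a/\rho_K\}.
\]
\end{lem}

\begin{proof}
Put $b=\max\{0,2a-c\,d(\cdot,K)\}$ and $h=\max\{-b,\min\{g,b\}\}$. Then $\Lip(h)\le c$ and $|h|\le b\le 2a$. If $d(x,K)\le a/(2c)$, then $|g(x)|\le3a/2\le b(x)$, so $h(x)=g(x)$. If $\Phi h(x,y)\ne0$, then one of the points $x,y$ is within $2a/c$ of $K$, and so
\[
|\Phi h(x,y)|\,\rho_K(x,y)\le|h(x)-h(y)|+c\cdot\frac{2a}{c}\le6a.
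\]
The resulting bound on $|\Phi h|$ extends to $\bM$ by continuity.
\end{proof}

The next lemma is a relative of the weighting lemmas in \cite[Section~2]{APS}. Those require both coordinates to lie in $M$ almost everywhere. We cannot assume this in part (a), because our representations will arise as weak$^*$ limits.

\begin{lem}\label{lem:weight}
Let $\pi$ be a representation of $\mu\in\F(M)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $K\subseteq M$ is compact, then $\nu=\Phi^*(\pi|_{\Delta(K)})$ belongs to $\F(M)$, and $g(\nu)=0$ for every Lipschitz function $g$ that is constant on $K$.
\item Suppose that $\pi$ is local, and put $\bar\pi=p_\#\pi$. Then the formula
\[
g(Su)=\int(u\circ p)\,\Phi g\dd\pi
\]
defines an operator $S\colon L_1(\bar\pi)\to\F(M)$ with $\|S\|\le1$ and $S\one=\mu$. Moreover, $g(Su)=0$ whenever $g$ is constant on $\{u\ne0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
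(a) Suppose that $\Lip(g)\le1$ and $|g|\le a$ on $K$, and take $h$ from Lemma~\ref{lem:cut}. Since $\Phi h=\Phi g$ on $\Delta(K)$, we have
\[
|g(\nu)|=\Big|h(\mu)-\int_{\{\rho_K>0\}}\Phi h\dd\pi\Big|
\le\omega_\mu(2a)+\int_{\{\rho_K>0\}}\min\{1,6a/\rho_K\}\dd\pi.
\]
The right-hand side does not depend on $g$, and it tends to $0$ as $a\to0$ by \eqref{eq:omega} and dominated convergence. This proves the second claim. A bounded weak$^*$ null net in $\Lip_0(M)$ tends to $0$ uniformly on $K$. Hence $\nu$ is weak$^*$ continuous on bounded sets, and $\nu\in\F(M)$ by the Krein--\v Smulian theorem.

(b) The formula defines an operator into $\Lip_0(M)^*$ with $\|S\|\le1$ and $S\one=\mu$. For compact $K$ we have $S\one_K=\Phi^*(\pi|_{\Delta(K)})$. As $\bar\pi$ is Radon, each $u$ is a limit in $L_1(\bar\pi)$ of linear combinations of indicators of compact subsets of $\{u\ne0\}$. Now apply (a).
\end{proof}

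\begin{prop}\label{prop:L1}
If $\mu\in S_{\F(M)}$ has a local optimal representation, then there is a linear isometric embedding $J\colon L_1[0,1]\to\F(M)$ with $J\one=\mu$ whose range is $1$-complemented.
\end{prop}

\begin{proof}
Let $\pi$ be such a representation, and let $\bar\pi$ and $S$ be as in Lemma~\ref{lem:weight}. Choose $f\in S_{\Lip_0(M)}$ with $f(\mu)=1$. Then $\Phi f=1$ holds $\pi$-almost everywhere. Consider the probability measure $\sigma=f_\#\bar\pi$ on $\R$ and the operator
\[
J_0\colon L_1(\sigma)\to\F(M),\qquad J_0\varphi=S(\varphi\circ f).
\]
We have $\|J_0\|\le1$ and $J_0\one=\mu$.

Let $Q\colon\F(M)\to\F(\R)=L_1(\R)$ be the linearization of $f$. Thus $\|Q\|\le1$, and $\int\theta'\,Q\nu\dd t=(\theta\circ f)(\nu)$ for all $\nu\in\F(M)$ and all Lipschitz $\theta\colon\R\to\R$. If $\theta'$ is continuous and compactly supported, then the mean value theorem gives $\Phi(\theta\circ f)=(\theta'\circ f\circ p)\,\Phi f$ on every $\Delta(K)$. Therefore
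\[
\int\theta'\,QJ_0\varphi\dd t=\int(\varphi\circ f\circ p)\,\Phi(\theta\circ f)\dd\pi=\int\theta'\varphi\dd\sigma
\]
for every $\varphi\in L_1(\sigma)$. So the signed measure $\varphi\sigma$ has Lebesgue density $QJ_0\varphi$. In particular $\sigma$ has the density $w=Q\mu$, and $QJ_0\varphi=\varphi w$.

Define $P\colon L_1(\R)\to L_1(\sigma)$ by $P\psi=\psi/w$ on $\{w>0\}$. Then $\|P\|\le1$ and $PQJ_0$ is the identity. Hence $J_0$ is isometric, and $J_0PQ$ is a norm-one projection onto its range. Finally, $\sigma$ is atomless, so there is an isometry of $L_1[0,1]$ onto $L_1(\sigma)$ that sends $\one$ to $\one$.
\end{proof}

We now show that weak convergence without norm convergence forces an optimal representation to charge some $\Delta(K)$. We use the following result \cite[Theorem~2.3]{ANPP}: \emph{if $W\subseteq\F(M)$ is relatively weakly compact and $\varepsilon>0$, then $W\subseteq\F(K)+\varepsilon B_{\F(M)}$ for some compact set $K\subseteq M$.}

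\begin{lem}\label{lem:weak}
Let $\mu\in S_{\F(M)}$ and $\varepsilon>0$. Suppose that $\mu_k\to\mu$ weakly, $\|\mu_k\|\to1$, and $\|\mu_k-\mu\|\to s$. Then there are an optimal representation $\pi$ of $\mu$ and a compact set $K$ such that $2\pi(\Delta(K))\ge s-4\varepsilon$.
\end{lem}

\begin{proof}
Choose a compact set $K\ni0$ with $\mu_k-\mu\in\F(K)+\varepsilon B_{\F(M)}$ for all $k$. Choose $g_k\in B_{\Lip_0(M)}$ with $g_k(\mu_k-\mu)=\|\mu_k-\mu\|$. By the Arzel\`a--Ascoli and McShane theorems, we may pass to a subsequence and find $g\in B_{\Lip_0(M)}$ and positive numbers $a_k\to0$ such that $|g_k-g|\le a_k$ on $K$. Let $h_k$ be obtained from $g_k-g$ by Lemma~\ref{lem:cut}, with $a=a_k$ and $c=2$.

The function $g_k-g-h_k$ is $4$-Lipschitz and vanishes on $K$, so
\[
h_k(\mu_k-\mu)\ge\|\mu_k-\mu\|-g(\mu_k-\mu)-4\varepsilon.
\]
Here $g(\mu_k-\mu)\to0$ by weak convergence, and $h_k(\mu)\to0$ by \eqref{eq:omega}. Hence $\liminf_kh_k(\mu_k)\ge s-4\varepsilon$.

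Let $\pi_k$ be an optimal representation of $\mu_k$, and let $\pi$ be a weak$^*$ cluster point of $(\pi_k)$. Then $\|\pi\|=1$ and $\Phi^*\pi=\mu$, so $\pi$ is an optimal representation of $\mu$. Fix $r>0$. The function $\min\{2,r/\rho_K\}$ is continuous on $\bM$, and it dominates $\Phi h_k$ as soon as $6a_k\le r$. Thus
\[
\int\min\{2,r/\rho_K\}\dd\pi\ge\liminf_k\int\Phi h_k\dd\pi_k\ge s-4\varepsilon.
\]
As $r\to0$, the left-hand side tends to $2\pi(\Delta(K))$.
\end{proof}

\begin{thm}\label{thm:point}
For every $\mu\in S_{\F(M)}$,
\begin{align*}
\kk(\mu)&=2\sup\{\pi(\Delta(K))\colon\pi\text{ an optimal representation of }\mu,\ K\text{ compact}\}\\
&=2\sup\{\|\nu\|\colon\nu\preceq\mu,\ \nu\text{ lies in a subspace isometric to }L_1[0,1]\},
\end{align*}
where $\sup\emptyset=0$.
\end{thm}

\begin{proof}
Denote the two suprema by $A$ and $B$, respectively. Lemma~\ref{lem:weak} gives $\kk(\mu)\le2A$.

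Let $\pi$ be an optimal representation of $\mu$ with $\pi(\Delta(K))>0$. By Lemma~\ref{lem:weight}(a) and (R2), the element $\Phi^*(\pi|_{\Delta(K)})$ is a part of $\mu$ of norm $\pi(\Delta(K))$, and it has a local optimal representation. So $A\le B$ by Proposition~\ref{prop:L1}.

Finally, let $\nu=J\varphi\preceq\mu$, where $J\colon L_1[0,1]\to\F(M)$ is a linear isometric embedding. Fix $n\in\mathbb N$. Let $\psi$ be the $1$-periodic function that equals $n$ on $[0,1/n)$ and $0$ on $[1/n,1)$, and put $\psi_k(t)=\psi(kt)$. Then $\psi_k\to1$ and $|\psi_k-1|\to2-2/n$ weak$^*$ in $L_\infty[0,1]$. Hence $\varphi\psi_k\to\varphi$ weakly in $L_1[0,1]$, and
\[
\|\varphi\psi_k\|_1\to\|\nu\|,\qquad\|\varphi\psi_k-\varphi\|_1\to(2-2/n)\|\nu\|.
\]
The elements $\mu_k=\mu-\nu+J(\varphi\psi_k)$ converge weakly to $\mu$. Also $\limsup_k\|\mu_k\|\le\|\mu-\nu\|+\|\nu\|=1$, so $\|\mu_k\|\to1$. Therefore $\kk(\mu)\ge(2-2/n)\|\nu\|$ for every $n$, and $2B\le\kk(\mu)$.
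\end{proof}

\begin{rem}
Every extreme point $\mu$ of $B_{\F(M)}$ is a Kadec--Klee point. Indeed, the parts of $\mu$ are multiples of $\mu$, and $B_{L_1[0,1]}$ has no extreme points. By \cite[Theorem~1.1]{AP}, the molecule $m_{xy}$ is extreme whenever $d(x,z)+d(z,y)>d(x,y)$ for all $z\notin\{x,y\}$. This applies to the molecule used in \cite[Theorem~2.3]{KV}. So for that molecule every weakly null sequence $(y_k)$ with $\|m_{xy}+y_k\|\to1$ is even norm null.
\end{rem}

\section{Lipschitz-free spaces with WASQ}

In this section we relate local representations to optimal geodesic plans, and then deduce the characterization. For one direction we use the following result \cite[Theorem~2.1]{APS}: \emph{every $\mu\in\F(M)$ can be written as $\mu=\sum_n\mu_n$, where $\|\mu\|=\sum_n\|\mu_n\|$ and each $\mu_n$ belongs to $\F(K_n)$ for some compact set $K_n\subseteq M$.}

\begin{lem}\label{lem:plan-to-local}
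If $M$ is measurably geodesic, then $\kk(\mu)>0$ for every $\mu\in S_{\F(M)}$.
\end{lem}

\begin{proof}
Say that an element of $\F(M)$ is \emph{good} if it has an optimal representation that gives positive measure to some $\Delta(K)$. By Theorem~\ref{thm:point}, we have to show that every nonzero element is good. Positive multiples of good elements are good. If $\nu\preceq\mu$ and $\nu$ is good, then so is $\mu$, because the sum of optimal representations of $\nu$ and $\mu-\nu$ is an optimal representation of $\mu$.

First let $\alpha\ne\beta$ be compactly supported probability measures, and let $\eta$ be an optimal geodesic plan from $\alpha$ to $\beta$. Since $\eta$ is Radon, there is a compact set $\Gamma\subseteq\Geo(M)$ with $b:=\int_\Gamma L\dd\eta>0$. The set $K=\{\gamma(t)\colon\gamma\in\Gamma,\ t\in[0,1]\}$ is compact. Define measures $\pi_n$ on $\bM$ by
\[
\int\psi\dd\pi_n=\int_{\{L>0\}}\frac{L(\gamma)}n\sum_{j=1}^n\psi\Big(\gamma\big(\tfrac{j-1}n\big),\gamma\big(\tfrac jn\big)\Big)\dd\eta(\gamma),\qquad\psi\in C(\bM).
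\]
Taking $\psi=\Phi g$ and $\psi=1$ shows that $\pi_n$ is an optimal representation of $\alpha-\beta$. Hence so is any weak$^*$ cluster point $\pi$ of $(\pi_n)$. For each $r>0$, the closed set $\{\rho_K\le r\}$ has $\pi_n$-measure at least $b$ for all large $n$, so it has $\pi$-measure at least $b$. Thus $\pi(\Delta(K))\ge b$, and $\alpha-\beta$ is good.

Now let $\mu\ne0$ be arbitrary. By the result quoted above, we may replace $\mu$ by a nonzero part and assume that $\mu\in\F(K)$, where $K\ni0$ is compact. By (R1), there is an optimal representation $\pi$ of $\mu$ concentrated on the closure of $\widetilde K$. This closure is contained in the union of $\Delta(K)$ and the compact sets
\[
C_n=\{(x,y)\in K\times K\colon d(x,y)\ge1/n\},\qquad n\in\mathbb N.
\]
If $\pi(\Delta(K))>0$, we are done. Otherwise $\pi(C_n)>0$ for some $n$, and by (R2)
\[
\nu=\int_{C_n}m_{xy}\dd\pi(x,y)
\]
is a nonzero part of $\mu$. It is a positive multiple of $\alpha-\beta$, where $\alpha$ and $\beta$ are the marginals of the normalization of $d(x,y)^{-1}\pi|_{C_n}$. So $\nu$ is good, and hence $\mu$ is good.
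\end{proof}

For the other direction we use metric currents in the sense of Ambrosio and Kirchheim \cite{AK}. Their connection with Lipschitz-free spaces is developed in \cite{AB,BCTVW}. Let $N$ be a complete separable metric space. A \emph{$1$-current} on $N$ is a bilinear form $T(u,g)$, defined for bounded Lipschitz $u$ and Lipschitz $g$ on $N$, with the following properties:
\begin{itemize}
\item $T(u,g_n)\to T(u,g)$ whenever $g_n\to g$ pointwise and $\sup_n\Lip(g_n)<\infty$;
\item $T(u,g)=0$ whenever $g$ is constant on a neighbourhood of $\{u\ne0\}$;
\item there is a measure $\tau$ such that $|T(u,g)|\le\Lip(g)\int|u|\dd\tau$ for all $u,g$.
\end{itemize}
The \emph{mass} $\mass(T)$ is the least possible value of $\tau(N)$. The \emph{boundary} $\partial T$ is the functional $g\mapsto T(\one,g)$ on bounded Lipschitz functions. The current $T$ is \emph{acyclic} if no nonzero current $C$ satisfies $\partial C=0$ and $\mass(C)+\mass(T-C)=\mass(T)$. Let $\Theta(N)$ be the space of Lipschitz curves $[0,1]\to N$ modulo increasing reparametrization, where the distance of two curves is the infimum of the uniform distances of their parametrizations.

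We use the following result \cite[Theorem~5.1]{PS}: \emph{if $T$ is an acyclic $1$-current on $N$ and $\partial T$ is a finite signed measure, then there is a finite Borel measure $\eta$ on $\Theta(N)$ such that}
\begin{equation}\label{eq:PS}
(e_0)_\#\eta=(\partial T)^-,\qquad(e_1)_\#\eta=(\partial T)^+,\qquad\int\operatorname{length}(\theta)\dd\eta(\theta)=\mass(T).
\end{equation}

\begin{lem}\label{lem:local-to-plan}
Let $\alpha$ and $\beta$ be compactly supported probability measures on $M$. If $\beta-\alpha$ has a local optimal representation, then there is an optimal geodesic plan from $\alpha$ to $\beta$.
\end{lem}

\begin{proof}
Let $\pi$ be such a representation, and let $\bar\pi$ and $S$ be as in Lemma~\ref{lem:weight}. Choose a closed separable set $N\ni0$ on which $\alpha$, $\beta$, and $\bar\pi$ are concentrated. We extend functions $u$ on $N$ by zero. By Lemma~\ref{lem:weight}(b), the element $Su$ is annihilated by every function in $\Lip_0(M)$ that vanishes on $N$, so $Su\in\F(N)$. We may therefore define
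\[
T(u,g)=g(Su)
\]
for bounded Lipschitz $u$ and Lipschitz $g$ on $N$. The first property of a current holds because $Su\in\F(N)$. The other two follow from Lemma~\ref{lem:weight}(b), with $\tau=\bar\pi$. Thus $T$ is a $1$-current with
\[
\partial T=\beta-\alpha,\qquad\mass(T)\le\|\pi\|=\|\beta-\alpha\|.
\]
Testing with bounded $1$-Lipschitz functions shows that every current with boundary $\beta-\alpha$ has mass at least $\|\beta-\alpha\|$. Hence $T$ is acyclic.

Take $\eta$ as in \eqref{eq:PS}. Since $g(\beta-\alpha)=\int\big(g(\theta(1))-g(\theta(0))\big)\dd\eta(\theta)$ for all Lipschitz $g$, we get
\[
\|\beta-\alpha\|\le\int d(\theta(0),\theta(1))\dd\eta(\theta)\le\int\operatorname{length}(\theta)\dd\eta(\theta)=\mass(T)\le\|\beta-\alpha\|.
\]
So $\eta$ is concentrated on the closed set of curves whose length equals the distance between their endpoints. On this set, passing to the constant speed parametrization is a continuous map into $\Geo(N)$. Push $\eta$ forward by this map, and add the image of the measure $\alpha\wedge\beta$ under the map that sends a point to the constant geodesic at that point. The result is a Borel probability measure on the complete separable space $\Geo(N)$, so it is Radon. It is an optimal geodesic plan from $\alpha$ to $\beta$.
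\end{proof}

We can now prove the characterization.

\begin{thm}\label{thm:main}
For a complete metric space $M$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\F(M)$ is WASQ;
\item $M$ is measurably geodesic;
\item for every $\mu\in S_{\F(M)}$ there is a linear isometric embedding $J\colon L_1[0,1]\to\F(M)$ with $J\one=\mu$ whose range is $1$-complemented;
\item $S_{\F(M)}$ contains no Kadec--Klee point;
\item every element of $\F(M)$ has a local optimal representation.
\end{enumerate}
If these conditions hold, then for every $\mu\in S_{\F(M)}$ we have $\kk(\mu)=2$, and there is a weakly null sequence $(y_k)$ with $\|y_k\|=\|\mu\pm y_k\|=1$ for all $k$.
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(i). Let $(r_k)$ be the Rademacher functions, and put $y_k=Jr_k$. This sequence is weakly null, $\|y_k\|=1$, and $\|\mu\pm y_k\|=\|\one\pm r_k\|_1=1$. Moreover, (iii) gives $\kk(\mu)=2$ by Theorem~\ref{thm:point}.

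(i)$\Rightarrow$(iv). If $(y_k)$ witnesses WASQ at $\mu$, then the sequence $(\mu+y_k)$ shows that $\kk(\mu)\ge1$.

(iv)$\Rightarrow$(v). Let $D$ be the set of elements that have a local optimal representation. By Theorem~\ref{thm:point}, Lemma~\ref{lem:weight}(a), and (R2), every nonzero element has a nonzero part in $D$. Given $\mu_0\in\F(M)$, choose inductively $\nu_n\in D$ with $\nu_n\preceq\mu_{n-1}$ and
\[
\|\nu_n\|\ge\tfrac12\sup\{\|\nu\|\colon\nu\in D,\ \nu\preceq\mu_{n-1}\},
\]
and put $\mu_n=\mu_{n-1}-\nu_n$. Then $\sum_n\|\nu_n\|\le\|\mu_0\|$, so $(\mu_n)$ converges to some $\mu_\infty$, and
\[
\|\mu_n\|=\|\mu_\infty\|+\sum_{i>n}\|\nu_i\|\qquad(n\ge0).
\]
In particular, $\mu_\infty\preceq\mu_n$ for all $n$. If $\nu\in D$ is a part of $\mu_\infty$, then $\|\nu\|\le2\|\nu_n\|$ for all $n$, so $\nu=0$. Hence $\mu_\infty=0$. Thus $\mu_0=\sum_n\nu_n$ and $\|\mu_0\|=\sum_n\|\nu_n\|$. The sum of local optimal representations of the elements $\nu_n$ is a local optimal representation of $\mu_0$.

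The implications (v)$\Rightarrow$(iii), (v)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iv) follow from Proposition~\ref{prop:L1}, Lemma~\ref{lem:local-to-plan}, and Lemma~\ref{lem:plan-to-local}, respectively.
\end{proof}

\section{Geodesic spaces with and without WASQ}

By Theorem~\ref{thm:main}, the space $M$ is geodesic whenever $\F(M)$ is WASQ. It remains to decide when a geodesic space is measurably geodesic. For separable spaces this is a standard consequence of measurable selection; compare \cite[Theorem~A.1]{PS}. To reach larger spaces, we adapt the usual proof of Choquet's capacitability theorem. Recall that $\aleph_1\le\covN\le2^{\aleph_0}$.

\begin{lem}\label{lem:lift}
Let $\kappa<\covN$ be an infinite cardinal, and let $X$ be a complete metric space of density character at most $\kappa$. Let $e$ be a continuous map of $X$ onto a compact metric space $Z$, and let $\sigma$ be a probability measure on $Z$. Then $\sigma=e_\#\eta$ for some Radon probability measure $\eta$ on $X$.
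\end{lem}

\begin{proof}
Call a subset of $Z$ \emph{small} if it is covered by at most $\kappa$ Borel sets of $\sigma$-measure zero. A union of $\kappa$ small sets is small. A small Borel set $B$ is null. Indeed, otherwise $\sigma|_B$ would be a nonzero atomless measure, and the isomorphism theorem for measures \cite[Theorem~17.41]{Kechris} would give a cover of $[0,1]$ by $\kappa$ Lebesgue null sets. For $A\subseteq Z$, put
\[
\sigma^\circ(A)=\min\{\sigma(B)\colon B\text{ is Borel and }A\setminus B\text{ is small}\}.
\]
The minimum exists because the admissible sets $B$ are closed under countable intersections. Clearly $\sigma^\circ$ is monotone, $\sigma^\circ(Z)=1$, and $\sigma^\circ(A)\le\sigma(\overline A)$.

We claim that every upward directed family $(A_i)$ of at most $\kappa$ sets satisfies
\begin{equation}\label{eq:directed}
\sigma^\circ\Big(\bigcup_iA_i\Big)=s:=\sup_i\sigma^\circ(A_i).
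\end{equation}
Let $B_i$ attain the minimum for $A_i$. If $A_i\subseteq A_j$, then $B_i\cap B_j$ is admissible for $A_i$, so $B_i\setminus B_j$ is null. By directedness, every finite union of the sets $B_i$ has measure at most $s$, and hence so does every countable union. Choose such a countable union $B$ with $\sigma(B)=s$. Then every $B_i\setminus B$ is null. So $\bigcup_iA_i\setminus B$ is small, and \eqref{eq:directed} follows.

Fix $\varepsilon>0$ and a dense subset of $X$ of cardinality at most $\kappa$. It has at most $\kappa$ finite subsets. By \eqref{eq:directed}, we can inductively choose closed sets $X=X_0\supseteq X_1\supseteq\dotsb$ such that $\sigma^\circ(e(X_n))>1-\varepsilon$ and $X_n$ is the intersection of $X_{n-1}$ with a finite union of closed balls of radius $1/n$. The set $\Gamma=\bigcap_nX_n$ is compact.

If $z\in\bigcap_n\overline{e(X_n)}$, choose $x_n\in X_n$ with $e(x_n)\to z$. The sequence $(x_n)$ is totally bounded, so it has a subsequence that converges to a point of $\Gamma$. Hence $z\in e(\Gamma)$. Consequently
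\[
\sigma(e(\Gamma))\ge\lim_n\sigma\big(\overline{e(X_n)}\big)\ge1-\varepsilon.
\]

We have shown that there are compact sets $\Gamma_n\subseteq X$ with $\sigma(e(\Gamma_n))\to1$. By the Hahn--Banach and Riesz theorems, every measure on $e(\Gamma_n)$ is the image of a measure on $\Gamma_n$. Lift the restriction of $\sigma$ to $e(\Gamma_n)\setminus\bigcup_{i<n}e(\Gamma_i)$ in this way, and let $\eta$ be the sum of the lifts.
\end{proof}

\begin{thm}\label{thm:small}
Let $M$ be a complete metric space that is separable or, more generally, has density character less than $\covN$. Then $\F(M)$ is WASQ if and only if $M$ is geodesic.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, it suffices to show that $M$ is measurably geodesic if it is geodesic. Let $\alpha$ and $\beta$ be probability measures on a compact set $K\subseteq M$, and let $\sigma$ be an optimal coupling of them. The geodesics with both endpoints in $K$ form a complete metric space $X$ whose density character is at most that of $M$. The map $e=(e_0,e_1)\colon X\to K\times K$ is continuous and onto. The measure $\eta$ from Lemma~\ref{lem:lift} is an optimal geodesic plan from $\alpha$ to $\beta$.
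\end{proof}

\begin{cor}
If every compact subset of $M$ is contained in a closed separable geodesic subspace of $M$, then $\F(M)$ is WASQ. In particular, $\F(M)$ is WASQ when $M$ is a closed convex subset of any Banach space.
\end{cor}

\begin{proof}
Any two compactly supported probability measures are carried by such a subspace, and the subspace is measurably geodesic by the previous proof.
\end{proof}

Some restriction on $M$ is necessary. The example of Kaasik and Veeorg is a ladder with a rung at each height in $(0,1/2]$, and their proof exploits the absence of a rung at height $0$. Adding this rung makes the ladder geodesic, but it does not produce WASQ.

\begin{prop}\label{prop:ladder}
Equip $M=[0,1]\times[0,1/2]$ with the metric
\[
d\big((a,b),(a',b')\big)=\begin{cases}|a-a'|,&\text{if }b=b',\\ \min\{a+a',2-a-a'\}+|b-b'|,&\text{if }b\ne b'.\end{cases}
\]
Then $M$ is complete and geodesic, but $\F(M)$ is not WASQ.
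\end{prop}

\begin{proof}
Each distance is attained by a path that stays in one rung $[0,1]\times\{b\}$ or passes from one rung to another along a side $\{0\}\times[0,1/2]$ or $\{1\}\times[0,1/2]$. So $M$ is geodesic. A Cauchy sequence either approaches the two compact sides or eventually stays in one rung, so $M$ is complete.

Let $\alpha$ and $\beta$ be the normalized Lebesgue measures on the two sides. Since $d((0,b),(1,b'))=1+|b-b'|$, we have $\|\alpha-\beta\|=1$. Suppose that $\eta$ is an optimal geodesic plan from $\alpha$ to $\beta$. Then almost every geodesic joins $(0,b)$ to $(1,b)$ for some $b$, and therefore has midpoint $(1/2,b)$. Distinct points of this form are at distance at least $1$. Hence a compact set of such geodesics involves only finitely many values of $b$, and it is $\eta$-null because $\alpha$ is atomless. This is impossible for a Radon probability measure. By Theorem~\ref{thm:main}, $\F(M)$ is not WASQ.
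\end{proof}

This space has density character $2^{\aleph_0}$. Our last construction shows that the bound in Theorem~\ref{thm:small} is exact.

\begin{thm}\label{thm:cov}
The least density character of a complete geodesic metric space $M$ for which $\F(M)$ is not WASQ equals $\covN$.
\end{thm}

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:small}, it suffices to construct a complete geodesic space of density character $\kappa=\covN$ that is not measurably geodesic. We build a ladder whose rungs are indexed by a geodesic space $Y$.

Cover $[0,1]$ by nonempty Lebesgue null $G_\delta$ sets $N_\xi$, $\xi<\kappa$. Give each $N_\xi$ a compatible complete metric $d_\xi$ with $|s-t|\le d_\xi(s,t)\le1$. Let $X$ be the disjoint union of these spaces, with distance $1$ between points of different pieces. Then $X$ is complete and has density character $\kappa$, and the natural map $h\colon X\to[0,1]$ is $1$-Lipschitz and onto. A compact subset of $X$ meets only finitely many pieces, so its image under $h$ is null.

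Regard $X$ as a closed subset of the Banach space $E=\F(X)$, and extend $h$ to a $1$-Lipschitz map $h\colon E\to[0,1]$. Let $Y=E\times[0,1]$ with the metric $d_Y((v,r),(v',r'))=2\|v-v'\|+|r-r'|$. This space is complete and geodesic, and it has density character $\kappa$. The functions
\[
h_0(v,r)=h(v),\qquad h_1(v,r)=\min\{1,\,h(v)+\dist(v,X)+r\}
\]
are $1$-Lipschitz on $Y$, and they have the following properties:
\begin{enumerate}[label=(\alph*)]
\item the range of $(h_0,h_1)$ is $\{(a,b)\colon0\le a\le b\le1\}$;
\item if $h_0(y)=h_1(y)<1$, then $y\in X\times\{0\}$.
\end{enumerate}

Let $R=[0,1]\times\{0,1\}$ with the metric
\[
d\big((a,i),(b,i)\big)=|a-b|,\qquad d\big((a,0),(b,1)\big)=1+\max\{0,a-b\}.
\]
Then $R$ is compact. For $y\in Y$ and $i\in\{0,1\}$, put $z_i(y)=(h_i(y),i)\in R$. By (a), we have $d(z_0(y),z_1(y))=1$. Let $C=Y\times(0,1)$ with the metric $d_C((y,s),(y',s'))=d_Y(y,y')+|s-s'|$, and let $M$ be the disjoint union of $R$ and $C$. For $q=(y,s)\in C$, $q'\in C$, and $z\in R$, define
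\begin{align*}
d(q,z)&=\min\big\{s+d(z_0(y),z),\ 1-s+d(z_1(y),z)\big\},\\
d(q,q')&=\min\Big\{d_C(q,q'),\ \min_{z'\in R}\big(d(q,z')+d(q',z')\big)\Big\}.
\end{align*}
For $q,q'\in C$ and $z,z'\in R$ we have
\begin{gather*}
|d(q,z)-d(q,z')|\le d(z,z')\le d(q,z)+d(q,z'),\\
|d(q,z)-d(q',z)|\le d_C(q,q').
\end{gather*}
These inequalities imply the triangle inequality on $M$. Moreover, $d(q,R)=\min\{s,1-s\}>0$, and $d(q,q')=d_C(q,q')$ whenever $d(q,q')<d(q,R)$. Hence $d$ is a metric that induces the original topology on $C$, and $M$ has density character $\kappa$. A Cauchy sequence either approaches the compact set $R$, or is eventually a $d_C$-Cauchy sequence in some $Y\times[\delta,1-\delta]$. So $M$ is complete.

For each $y\in Y$, the map $s\mapsto(y,s)$ extends to a $1$-Lipschitz path on $[0,1]$ from $z_0(y)$ to $z_1(y)$, which we call a rung. To join $(a,0)$ to $(b,1)$, move along $[0,1]\times\{0\}$ to $(\min\{a,b\},0)$, and then follow a rung provided by (a). This path has length $d((a,0),(b,1))$. So any two points of $R$ are joined by a geodesic. Every other distance is attained by a geodesic of $(C,d_C)$, or by a concatenation of pieces of rungs and geodesics between points of $R$. Thus $M$ is geodesic.

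Let $\alpha$ and $\beta$ be the Lebesgue measures on $[0,1]\times\{0\}$ and $[0,1]\times\{1\}$. Then $\|\alpha-\beta\|=1$. Suppose that $\eta$ is an optimal geodesic plan from $\alpha$ to $\beta$. Almost every geodesic $\gamma$ has length $1$, so it joins some $(a,0)$ to some $(b,1)$ with $a\le b$. Since $a$ and $b$ are both uniformly distributed, $a=b<1$ almost surely.

The midpoint of such a geodesic is at distance $1/2$ from both endpoints, so it is a point $(y,s)$ of $C$. By the definition of $d$,
\[
s+|h_0(y)-a|=\tfrac12=1-s+|h_1(y)-a|.
\]
Adding these equalities gives $h_0(y)=h_1(y)=a$, and then $s=1/2$. By (b), we have $y=(v,0)$ with $v\in X$ and $h(v)=a$.

Since $\eta$ is Radon, there is a compact set $\Gamma$ of such geodesics with $\eta(\Gamma)>0$. Their midpoints form a compact set, so the corresponding points $v$ form a compact subset of $X$. Its image under $h$ is null. Hence $\eta(\Gamma)\le\alpha(e_0(\Gamma))=0$, a contradiction.
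\end{proof}

\begin{rem}
The continuum hypothesis implies $\covN=\aleph_1$, while Martin's axiom together with the negation of the continuum hypothesis implies $\covN>\aleph_1$ (see \cite{BJ}). So for complete metric spaces of density character $\aleph_1$, the answer to the problem of Kaasik and Veeorg is independent of ZFC. Without a restriction on the density character, the answer is negative in ZFC by Proposition~\ref{prop:ladder}.
\end{rem}

\end{document}
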